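# On Computing Permutation-Invariant Functions with Limited Communication Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two nodes that hold length-$n$ sequences over fixed finite alphabets and must evaluate a partial function of their joint type. Set disjointness, gap-Hamming distance and intersection estimation are special cases. Earlier general results determine the randomized communication complexity of such functions only up to a polynomial. We determine it up to a factor $O(\log n)$, for every function and every pair of alphabets. The answer is a geometric quantity, which measures how the joint types with value 0 are separated from those with value 1, using the minimum cuts of their tables. In addition, we show that one three-message protocol, which only locates the joint type, simulates every interactive protocol on permuted inputs with a logarithmic overhead. The converse rests on a Fourier estimate for rectangles under correlated sources with zeros. As an application, we obtain the communication needed to test between any two joint distributions with equal marginals, again up to a logarithmic factor.

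## I. Introduction

Records about the same population are often stored at different sites. Many statistics of such records, including overlaps, distances and measures of association, depend only on the table that counts how often each pair of symbols occurs. Each site can compute one margin of this table, while information about its interior has to be paid for by communication. This paper determines that cost.

Specifically, node $\mathsf N_X$ holds $x^n$ and node $\mathsf N_Y$ holds $y^n$. They share random bits and may interact freely. Their task is to compute a partial Boolean function $f(x^n,y^n)$ that is unchanged when the same permutation is applied to both sequences. We ask for the number of bits $R(f)$ needed to do so with error probability at most $1/3$.

Several such functions have been studied individually. Linear lower bounds are known for set disjointness [1], [2], for gap-Hamming distance [3], and for its exact version, in which only two distances are allowed [4]. Small Hamming distances are treated in [5], intersection estimation in [6], and the estimation of correlations in [7]. The study of the whole class was initiated by Ghazi, Kamath and Sudan [8]. For binary alphabets, they gave a measure that captures $R(f)$ up to a polynomial and an additive $O(\log n)$. Guan, Huang, Yao and Ye [9] then characterized the quantum complexity in the binary case, and showed that $R(f)$ is at most its square, up to logarithmic factors. Recently, Huang and Ye [10] proved $R(f)=O(Q^*(f)^2\log n)$ for all fixed alphabets, where $Q^*$ is the entanglement-assisted complexity. These results leave a quadratic uncertainty in $R(f)$, since $R$ is of order $(Q^*)^2$ for disjointness and of order $Q^*$ for the inner product modulo 2. To our knowledge, removing this polynomial loss has remained open, even for binary alphabets.

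We resolve this problem in terms of types and their separation, a viewpoint taken by Xu and Huang [11] in zero-rate hypothesis testing [12], [13]. They use an estimate for rectangles to show that short messages may be replaced by functions of the marginal types. The remaining design problem is then the separation of two sets of types. We prove analogous statements for an arbitrary communication budget, where part of the *joint* type becomes visible. First, we identify the visible part, and show that a single protocol extracting it is optimal up to a factor $O(\log n)$. Second, we obtain an explicit separation measure $\kappa(f)$ with

$$c\,\kappa(f)\le R(f)\le C\,(1+\kappa(f))\log n .$$

The rectangle estimate in [11] needs positive distributions and loses a factor $e^{o(n)}$, which is too coarse here. We use a Fourier estimate, building on the method of Rao and Yehudayoff [4].

Section II gives the formulation and describes the protocol. Section III establishes its optimality, and Section IV presents the geometric characterization. Section V evaluates the characterization in special settings. Examples appear in Section VI and discussions in Section VII. All proofs are in the appendices.

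## II. Problem Formulation and Preliminaries

### A. Problem Formulation

Let $\mathcal X$ and $\mathcal Y$ be disjoint finite alphabets, let $d=|\mathcal X||\mathcal Y|$, and let $n\ge2$. The letters $c,C$ denote positive constants that depend only on the alphabets and may change between occurrences. The same dependence is allowed in $O$, $\Omega$ and $\Theta$.

An element $e$ of $\mathcal X\times\mathcal Y$ is called a *cell*. The *table* of $(x^n,y^n)$ is its unnormalized joint type,

$$T_e=|\{j:(x_j,y_j)=e\}|.$$

A permutation-invariant partial function is thus a map $f$ from a set of tables with total $n$ to $\{0,1\}$.

Protocols use public randomness and any number of rounds. The *cost* of a protocol is the largest number of bits exchanged on any input. The output is produced by $\mathsf N_X$. For decision problems, the answer is also announced, and this bit is counted.

**Definition 1.** $R(f)$ is the least cost of a protocol that computes $f$ with error probability at most $1/3$ on every input in its domain. For distinct tables with the same total, $R(T,T')$ is the complexity of the function with domain $\{T,T'\}$ that takes different values on them.

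Note that $R(T,T')\ge1$. For any protocol $\Pi$, we write $\Pi_T$ for the law of its output on a uniformly random input with table $T$.

### B. Definitions and Notations

We regard the cells as the edges of the complete bipartite graph on $\mathcal X\cup\mathcal Y$. For $S\subset\mathcal X\cup\mathcal Y$, let $\partial S$ be the set of cells with exactly one endpoint in $S$. For a nonnegative array $U$, let $U(\partial S)=\sum_{e\in\partial S}U_e$. The *connectivity* of a cell is

$$\lambda_U(e)=\min_{S:\,e\in\partial S}U(\partial S).$$

In particular, $\lambda_U(e)\ge U_e$.

**Definition 2.** For distinct tables $T,T'$ with the same row sums and column sums, put $U=T+T'$ and

$$\kappa(T,T')=\min_{e:\,T_e\ne T'_e}\ \lambda_U(e)\,\min\left\{1,\frac{U_e}{(T_e-T'_e)^2}\right\}.\tag{1}$$

If the marginals differ, set $\kappa(T,T')=0$. Also set $\kappa(T,T)=\infty$.

The second factor in (1) is, up to a constant, the fraction of coordinates that must be sampled to detect the difference in cell $e$. The first factor is the number of coordinates crossing the cheapest cut that exposes $e$.

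A *cycle* consists of distinct rows $a_1,\dots,a_\ell$ and distinct columns $b_1,\dots,b_\ell$, where $\ell\ge2$. Put $b_0=b_\ell$. The cells of the cycle are $(a_i,b_i)$ and $(a_i,b_{i-1})$ for $1\le i\le\ell$. We call $e^*=(a_1,b_\ell)$ the *closing cell*, and the other $2\ell-1$ cells the *path cells*.

Let $\sigma$ equal $-1$ on the cells $(a_i,b_i)$, $+1$ on the cells $(a_i,b_{i-1})$, and $0$ elsewhere. All row and column sums of $\sigma$ vanish. Let $T^{m,w}$ be the table with entry $m$ on each path cell, $w$ on $e^*$, and $0$ elsewhere.

We use two standard facts, proved in Appendix A. Reductions of the first kind are also used in [8].

**Fact 1.** The following statements hold.

1. $R(T+V,T'+V)\ge R(T,T')$ for every table $V$.
2. $R(rT,rT')\ge R(T,T')$ for every integer $r\ge1$.
3. If $\Pi$ has cost $t$ and $\|\Pi_T-\Pi_{T'}\|_{\rm TV}>\eta$, then $R(T,T')\le C(t+1)/\eta^2$.
4. If $T_0,\dots,T_h$ are distinct tables with the same total, then $R(T_0,T_h)\ge c\,h^{-2}\min_jR(T_{j-1},T_j)$.

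**Fact 2.** For $s\ge1$, there is a linear map on $\mathbb F_2^n$ with $O(s\log(2+n/s))$ output bits that is injective on vectors of weight at most $s$.

### C. The Type-based Protocol

Given $K\ge1$ and $\epsilon\in(0,1)$, choose an integer $M$ and a threshold $s$ by

$$M=\left\lceil\sqrt{2^{|\mathcal X|+|\mathcal Y|}(d+2)/\epsilon}\,\right\rceil,\qquad s=\lceil 8M^4K\rceil .$$

For each $S\subset\mathcal X\cup\mathcal Y$, the nodes form the bits $u_j=\mathbb 1\{x_j\in S\}$ and $v_j=\mathbb 1\{y_j\in S\}$. These differ exactly when $(x_j,y_j)\in\partial S$. The protocol $\Gamma(K,\epsilon)$ performs the following steps for all $S$ in parallel.

1. Node $\mathsf N_Y$ sends its marginal type. It also sends $\sum_j\xi_jv_j$ for $8M^2$ independent public vectors $\xi$ of uniform signs. Node $\mathsf N_X$ computes the average $\hat N_S$ of the values $(\sum_j\xi_j(u_j-v_j))^2$.
2. Node $\mathsf N_X$ sends $\hat N_S$. Put $p_S=\min\{1,4M^2K/\hat N_S\}$, with $p_S=1$ if $\hat N_S=0$. Fresh public randomness retains each coordinate independently with probability $p_S$. Node $\mathsf N_X$ sends the image of the retained part of $u$ under the map in Fact 2.
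3. Node $\mathsf N_Y$ decodes the retained positions at which $u_j\ne v_j$, assuming that there are at most $s$. It sends these positions with its own symbols there. If no decoding exists, it aborts.

For each $e\in\partial S$, node $\mathsf N_X$ now has a count $Z_{S,e}$ of the retained coordinates in cell $e$. Its *confidence set* $\mathcal C$ consists of all tables $V$ that have the observed marginals and satisfy

$$\tfrac12V(\partial S)\le\hat N_S\le2V(\partial S),\qquad |Z_{S,e}-p_SV_e|\le M\sqrt{p_S(1-p_S)V_e}\tag{2}$$

for all $S$ and all $e\in\partial S$. After an abort, $\mathcal C$ is empty.

The ingredients are familiar: the sketch of [14], syndrome coding of a difference as in [15], and sampling at a rate inversely proportional to connectivity as in [16].

## III. Optimality of Type-based Protocols

We show that no protocol learns substantially more about the table than $\Gamma$ does. The starting point is the following estimate, whose proof is in Appendix B.

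**Lemma 1.** There are constants $c,\delta>0$ with the following property. Fix a cycle and integers $1\le w\le m$. Put $n=(2\ell-1)m+w$ and $P=T^{m,w}/n$. Let $(X^n,Y^n)\sim P^n$, and let $W$ count the coordinates in the closing cell. Then every rectangle $\mathcal R=\mathcal A\times\mathcal B$ and every $|\theta|\le\pi$ satisfy

$$\left|\mathbb E\left[\mathbb 1_{\mathcal R}\,e^{\mathrm i\theta W}\right]\right|\le P^n(\mathcal R)\,e^{-cw\theta^2}+e^{-\delta n}.\tag{3}$$

**Remark 1.** Rao and Yehudayoff [4] prove Fourier decay for inner products of independent binary vectors by following phases one coordinate at a time, and use it for the exact gap-Hamming problem. Our proof adopts that strategy. Here the sequences are dependent, their support may contain no cycle of length four, and $w/n$ may be arbitrarily small. We handle these features through a change of measure and the telescoping argument behind the Csiszár sum identity [17].

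Lemma 1 says that $W$ retains a smooth distribution inside every large rectangle. In Appendix C, we turn this into a lower bound for arbitrary tables.

**Lemma 2.** All distinct tables $T,T'$ with the same total satisfy $R(T,T')\ge c\,\kappa(T,T')$.

The protocol $\Gamma$ resolves tables at the same scale, as shown in Appendix D.

**Proposition 1.** The cost of $\Gamma(K,\epsilon)$ is at most $C_\epsilon K\log n$, where $C_\epsilon$ depends only on $\epsilon$ and the alphabets. On every input, the true table belongs to $\mathcal C$ with probability at least $1-\epsilon$. Moreover, any two members $V,V'$ of $\mathcal C$ satisfy $\kappa(V,V')>K$.

Combining these results gives the optimality of $\Gamma$. The proof is in Appendix E.

**Theorem 1.** Let $\Pi$ be any protocol of cost $t$, with an arbitrary output set, and let $\epsilon\in(0,1)$. For $K=C(t+1)/\epsilon^2$, there is a randomized decoder of the confidence set of $\Gamma(K,\epsilon)$ with the following property. On every input with table $T$, its output law is within total variation distance $2\epsilon$ of $\Pi_T$.

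**Remark 2.** Theorem 1 covers every task whose valid outputs depend only on the table, including relations and estimation problems. For all of them, three messages suffice, with a factor $O_\epsilon(\log n)$ in cost and an additional error of $2\epsilon$. The task affects only the budget $K$ and the decoder. This is the counterpart, for general budgets, of the optimality of type-based encoders in [11, Theorem 1].

## IV. A Geometric Characterization of Communication Complexity

By the preceding results, the complexity of a function is governed by the position of its two level sets in the space of tables.

**Definition 3.** Two sets of tables $\mathcal T_0,\mathcal T_1$ are *separable at level $K$* if $\kappa(T,T')\le K$ for all $T\in\mathcal T_0$ and $T'\in\mathcal T_1$. We write $\kappa(f)$ for the least $K\ge0$ at which $f^{-1}(0)$ and $f^{-1}(1)$ are separable.

For fixed alphabets, there are polynomially many tables. Hence $\kappa(f)$ is computable in time polynomial in $n$ from the list of values of $f$. Our main result, also proved in Appendix E, is the following.

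**Theorem 2.** Every permutation-invariant partial function satisfies

$$c\,\kappa(f)\le R(f)\le C\,(1+\kappa(f))\log n.\tag{4}$$

The upper bound is attained by three messages followed by the announcement of the answer.

**Remark 3.** Neither side of (4) can be improved by more than a constant for all $f$. For set disjointness, both $R(f)$ and $\kappa(f)$ are of order $n$.

For the other side, let $f$ decide whether two binary sequences are within Hamming distance $k=\lfloor n^{1/3}\rfloor$. Take tables with equal marginals and distances $h\le k<h'$. Each off-diagonal cell changes by $(h'-h)/2$ and has connectivity at most $h+h'$. Thus (1) is at most $3k$ when $h'\le2k$, and at most $64$ otherwise. So $\kappa(f)=O(k)$, whereas $R(f)=\Omega(k\log k)$ by [5].

## V. Explicit Complexities and Applications

We next specialize the characterization. The proofs for this section are in Appendix F.

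### A. Binary Alphabets

Two binary tables with equal marginals differ by the same absolute amount $g$ in all four cells.

**Corollary 1.** Let $U_{(1)}\le U_{(2)}$ be the two smallest entries of $T+T'$. Then

$$\kappa(T,T')=(U_{(1)}+U_{(2)})\min\{1,U_{(1)}/g^2\}.$$

Consequently, up to the logarithmic factor in (4), $R(f)$ is the maximum of

$$\min\{U_{(2)},\ U_{(1)}U_{(2)}/g^2\}$$

over pairs of tables with equal marginals and opposite values.

### B. Estimation and Hypothesis Testing

**Corollary 2.** Let $F$ be a real function on a set of tables, and let $\eta\ge0$. Put

$$K_\eta=\max\{\kappa(T,T'):|F(T)-F(T')|>2\eta\},$$

with $K_\eta=0$ if there is no such pair. Estimating $F$ within $\eta$ with probability at least $2/3$ requires at least $cK_\eta-1$ bits, and $C(1+K_\eta)\log n$ bits suffice.

We also return to the testing problem of [11]–[13]. When the hypotheses have equal marginals, type-based zero-rate schemes give no error exponent. The next result gives the communication needed for a fixed error probability.

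**Corollary 3.** Let $P\ne Q$ be distributions on $\mathcal X\times\mathcal Y$ with equal marginals, possibly with zeros. Define

$$\kappa_\infty=\min_{e:\,P_e\ne Q_e}\lambda_{P+Q}(e)\,\frac{P_e+Q_e}{(P_e-Q_e)^2},$$

and let $\lambda$ be the connectivity of a minimizing cell. Any interactive test between $P^n$ and $Q^n$ with both error probabilities at most $1/4$ uses at least $c\kappa_\infty$ bits, whatever the value of $n$. For all sufficiently large $n$, such a test exists with at most $C\kappa_\infty\log(2+1/\lambda)$ bits.

The constants do not depend on $P$ or $Q$. In particular, the bounds agree up to a constant when $\lambda$ is bounded away from zero.

## VI. Examples

The first example shows how known problems fit into one formula.

**Example 1.** Suppose the nodes hold $k$-element subsets of a universe of size at least $4k$. The intersection has size exactly $w$ or exactly $w+g$, where $g\ge1$ and $w+g\le k/2$. Corollary 1 gives

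$$\kappa=\Theta\big(k\min\{1,(w+g)/g^2\}\big).$$

The choice $w=0$, $g=1$ gives the bound for unique disjointness. The choice $w=\Theta(k)$, $g=\Theta(\sqrt k)$ gives the bound for exact gap-Hamming distance. Lemma 2 covers all intermediate densities and gaps, under the exact promise.

The next two examples are specific to larger alphabets.

**Example 2.** Let both alphabets be copies of $\mathbb Z_3$, and promise that $y_j-x_j\in\{0,1\}$ for every $j$. Let $T$ have entry $n/6$ in each permitted cell, and let $T'=T+g\sigma$ with $1\le g\le n/12$. The permitted cells form a cycle of length six, so no two rows and two columns carry a binary instance. Nevertheless,

$$\kappa(T,T')=\Theta(\min\{n,n^2/g^2\}).$$

**Example 3.** Consider

$$T=\begin{pmatrix}m&m&0\\ m&m&w\\ 0&w&m\end{pmatrix},\qquad m=\Theta(n),\quad w=\Theta(\sqrt n),$$

and let $g=\Theta(n^{1/4})$. Subtract $g$ from the diagonal of a $2\times2$ block and add $g$ to its other two cells. For the upper left block, $\kappa=\Theta(n)$. For the lower right block, $\kappa=\Theta(\sqrt n)$, because a light cut separates the third row and column from the rest. The two changes have the same size, but their costs differ polynomially.

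## VII. Discussions

For fixed alphabets, the randomized complexity of a permutation-invariant function is determined, within a factor $O(\log n)$, by the separation of its level sets under (1). Further interaction and task-specific encoders cannot save more than this factor over the protocol $\Gamma$.

Some questions are not answered here. Remark 3 shows that a characterization up to constants would need a finer measure than $\kappa$. For binary functions with very small $\kappa(f)$, the additive bound of [8] can also be better than the upper bound in (4). Our constants grow exponentially with the alphabet sizes, and we have not optimized them. Finally, $\Gamma$ uses communication in both directions. We do not characterize one-way protocols, the simultaneous messages used in [11], or networks with three or more nodes.

## Appendix A: Proofs of Facts 1 and 2

For the first statement of Fact 1, the nodes append fixed sequences with table $V$. For the second, they repeat each coordinate $r$ times.

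For the third, choose an event whose probabilities under $\Pi_T$ and $\Pi_{T'}$ differ by more than $\eta$. A public random permutation makes the input uniform among the inputs with the same table. The nodes run $\Pi$ with $O(\eta^{-2})$ independent permutations. They then compare the frequency of the event with the midpoint of its two probabilities.

For the fourth, take an optimal protocol for $(T_0,T_h)$. Its acceptance probabilities on uniform inputs with these two tables differ by at least $1/3$. Hence they differ by at least $1/(3h)$ on some consecutive pair, and the third statement applies.

For Fact 2, a random binary matrix with $k$ rows annihilates a given nonzero vector with probability $2^{-k}$. If $2^k>\sum_{j\le2s}\binom nj$, some matrix annihilates no nonzero vector of weight at most $2s$. This matrix has the required property. ∎

## Appendix B: Proof of Lemma 1

Restrict the alphabets to the rows and columns of the cycle. Every path cell has probability at least $1/(2\ell)$. Let $\omega(a,b)=e^{\mathrm i\theta}$ for $(a,b)=e^*$, and let $\omega(a,b)=1$ otherwise.

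*Step 1: A change of measure.* For $0\le j\le n$, define

$$\beta_j(y^j,x_{j+1}^n)=\sum_{y_{j+1}^n}\mathbb 1_{\mathcal B}(y^n)\prod_{k>j}P(y_k|x_k)\,\omega(x_k,y_k).$$

Thus $\beta_n=\mathbb 1_{\mathcal B}$. Write $\beta_j(b)$ for $\beta_j(y^{j-1}b,x_{j+1}^n)$. Then

$$\beta_{j-1}=\sum_bP(b|x_j)\,\omega(x_j,b)\,\beta_j(b).$$

Put

$$s_j=\sum_bP(b|x_j)\,|\beta_j(b)|,\qquad \rho_j=|\beta_{j-1}|/s_j\in[0,1],$$

with $\rho_j=0$ when $s_j=0$. Both are functions of $(y^{j-1},x_j^n)$.

The left side of (3) is at most

$$\Psi=\sum_{x^n\in\mathcal A}P_X^n(x^n)\,|\beta_0(x^n)|.$$

We may assume that $\Psi>e^{-\delta n}$, where $\delta$ is fixed below. Define a distribution $\nu$ by

$$\nu(x^n)=\frac{P_X^n(x^n)\mathbb 1_{\mathcal A}(x^n)|\beta_0(x^n)|}{\Psi},\qquad
\nu(y_j|x^n,y^{j-1})=\frac{P(y_j|x_j)\,|\beta_j(y_j)|}{s_j}.\tag{5}$$

By induction on $j$, all $\beta_j$ and $s_j$ are nonzero on the support of $\nu$, so this is well defined. Multiplying the factors in (5) gives

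$$\nu(x^n,y^n)=\Psi^{-1}P^n(x^n,y^n)\,\mathbb 1_{\mathcal R}(x^n,y^n)\prod_j\rho_j .$$

Let $D=D(\nu\|P^n)$ and $\Lambda=\sum_j\mathbb E_\nu\log(1/\rho_j)\ge0$, using natural logarithms. Then $D=\log(1/\Psi)-\Lambda$. Since $\nu$ is supported on $\mathcal R$, we also have $D\ge\log(1/P^n(\mathcal R))$. Therefore

$$D\le\delta n,\qquad \Psi\le P^n(\mathcal R)\,e^{-\Lambda}.\tag{6}$$

It remains to prove that $\Lambda\ge cw\theta^2$.

*Step 2: Most conditional laws are close to $P$.* Let $\Omega_j=(Y^{j-1},X_{j+1}^n)$. Let $\mu_j$ be the conditional law of $(X_j,Y_j)$ given $\Omega_j$ under $\nu$. For a law $\mu\ll P$, define

$$G_1(\mu)=D(\mu\|\mu_XP_{Y|X}),\qquad G_2(\mu)=D(\mu\|\mu_YP_{X|Y}).$$

Two applications of the chain rule to $D(\mu\|P)$ give

$$G_2(\mu)-G_1(\mu)=D(\mu_X\|P_X)-D(\mu_Y\|P_Y).$$

Let $F_j$ be the divergence of the $\nu$-law of $(Y^j,X_{j+1}^n)$ from $P_Y^j\times P_X^{n-j}$. Conditioning on $\Omega_j$ in both $F_{j-1}$ and $F_j$ yields

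$$F_{j-1}-F_j=\mathbb E_\nu[G_2(\mu_j)-G_1(\mu_j)].$$

The conditional law in (5) depends only on $(x_j,\Omega_j)$. Hence the chain rule also gives $\sum_j\mathbb E_\nu G_1(\mu_j)=D-F_0$. Summing the previous identity, we obtain $\sum_j\mathbb E_\nu G_2(\mu_j)=D-F_n$. With $G=G_1+G_2$, it follows that

$$\sum_j\mathbb E_\nu G(\mu_j)\le2D\le2\delta n.$$

Set $\gamma=1/(1152\,\ell^4)$, and take $\delta\le\gamma/4$. Call $(j,\Omega_j)$ *good* if $G(\mu_j)\le\gamma$. By Markov's inequality,

$$\sum_j\nu\{(j,\Omega_j)\text{ is good}\}\ge n/2.\tag{7}$$

Fix a good pair, and write $\mu=\mu_j$. Define

$$r(a)=\frac{\mu_X(a)}{P_X(a)},\qquad r(b)=\frac{\mu_Y(b)}{P_Y(b)},\qquad r(a,b)=\frac{\mu(a,b)}{P(a,b)}.$$

For every path cell $(a,b)$, Pinsker's inequality gives

$$|r(a,b)-r(a)|\le2\ell\sqrt{2\gamma},\qquad |r(a,b)-r(b)|\le2\ell\sqrt{2\gamma}.$$

The path visits every row and column. So the values of $r$ on its vertices and cells lie in an interval of length at most $8\ell^2\sqrt{2\gamma}=1/3$. This interval contains 1, since $\sum_aP_X(a)r(a)=1$. All these values therefore belong to $[2/3,4/3]$.

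In particular, $\mu_X(a)\ge1/(3\ell)$ for every row. By (5), every path cell satisfies

$$\frac{|\beta_j(b)|}{s_j|_{x_j=a}}=\frac{r(a,b)}{r(a)}\in[1/2,2].$$

Thus all $\beta_j(b_i)$ are nonzero, and

$$\frac{|\beta_j(b_{i-1})|}{|\beta_j(b_i)|}\in[1/4,4]\quad(2\le i\le\ell),\qquad
\frac{|\beta_j(b_\ell)|}{|\beta_j(b_1)|}\in[4^{-\ell},4^\ell].\tag{8}$$

*Step 3: The phases cannot all agree.* Keep the good pair fixed. When $x_j=a_i$, the value $\beta_{j-1}$ is the sum of

$$z_i=P(b_{i-1}|a_i)\,\omega(a_i,b_{i-1})\,\beta_j(b_{i-1})\quad\text{and}\quad z_i'=P(b_i|a_i)\,\beta_j(b_i).$$

Let $\varphi_i\in[-\pi,\pi]$ be the argument of $z_i/z_i'$, and put $\tau_i=|z_i|/(|z_i|+|z'_i|)$. For this value of $x_j$,

$$\log\frac1{\rho_j}\ge\frac{1-\rho_j^2}{2}=\tau_i(1-\tau_i)(1-\cos\varphi_i)\ge\frac2{\pi^2}\,\tau_i(1-\tau_i)\,\varphi_i^2.\tag{9}$$

For $i\ge2$, the two cells in row $a_i$ have equal probabilities. In row $a_1$, their ratio is $w/m\le1$. Hence (8) gives $\tau_i(1-\tau_i)\ge cw/n$ for every $i$.

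The factors $\beta_j(b_i)$ cancel in $\prod_i(z_i/z_i')$. Therefore $\sum_i\varphi_i\equiv\theta\pmod{2\pi}$. Since $|\theta|\le\pi$, some $i$ has $|\varphi_i|\ge|\theta|/\ell$. The row $a_i$ has conditional probability at least $1/(3\ell)$, so (9) gives

$$\mathbb E_\nu[\log(1/\rho_j)\mid\Omega_j]\ge c\,(w/n)\,\theta^2$$

for every good pair. By (7), $\Lambda\ge cw\theta^2$, and (6) completes the proof. The constants can be chosen uniformly because $\ell\le|\mathcal X|$. ∎

## Appendix C: Proof of Lemma 2

For a fixed cycle and $1\le g\le m$, write

$$Z(m,w,g)=R(T^{m,w},\,T^{m,w}+g\sigma).$$

By Fact 1, this quantity is nondecreasing in $m$ and $w$. We first bound it for small gaps, then for all gaps, and finally decompose a general pair of tables into cycles.

**Lemma 3.** There is a constant $\alpha\in(0,1)$ such that $Z(m,w,g)\ge cm$ whenever $w\le m$ and $1\le g\le\alpha\sqrt w$.

*Proof.* Put $T=T^{m,w}$, and use $n$, $P$ and $W$ from Lemma 1. Fourier inversion, (3), and the bound $|1-e^{-\mathrm ig\theta}|\le\min\{2,g|\theta|\}$ show that every rectangle satisfies

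$$\left|P^n(\mathcal R,W=w)-P^n(\mathcal R,W=w+g)\right|\le C_1\frac gw\,P^n(\mathcal R)+2e^{-\delta n}\tag{10}$$

for some constant $C_1\ge1$.

Let $\mathcal R_0$ be the rectangle of inputs with the marginals of $T$. It contains the type class of $T$, so $P^n(\mathcal R_0)\ge(n+1)^{-2\ell}$. A table supported on the cycle with these marginals has the form $T+j\sigma$. Thus, given $\mathcal R_0$ and $W=w+j$, the input is uniform among inputs with table $T+j\sigma$.

Let $q_j=P^n(W=w+j\mid\mathcal R_0)$, and let $\pi_k$ be the Poisson mass function with mean $k$. The multinomial formula gives

$$\frac{q_j}{q_0}=\prod_{e\text{ in the cycle}}\frac{\pi_{T_e}(T_e+j\sigma_e)}{\pi_{T_e}(T_e)}\le\frac{\pi_w(w+j)}{\pi_w(w)}.$$

The inequality holds because an integer mean is a mode of the Poisson law. Summing over $j$ and applying Stirling's bound, we get

$$q_0\ge\pi_w(w)\ge\frac1{3\sqrt w}.$$

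Consider a protocol of cost $t$ that distinguishes the two tables. Let $p_0,p_g$ be its acceptance probabilities on uniform inputs with tables $T,T+g\sigma$. Then $|p_0-p_g|\ge1/3$.

For each value of the public randomness, the accepted part of $\mathcal R_0$ is a disjoint union of at most $2^t$ rectangles. Sum (10) over them, divide by $P^n(\mathcal R_0)$, and average over the randomness. This gives

$$|p_0q_0-p_gq_g|\le\zeta,\qquad \zeta=C_1g/w+2^{t+1}(n+1)^{2\ell}e^{-\delta n}.$$

Applying (10) to $\mathcal R_0$ itself gives $|q_0-q_g|\le\zeta$. Hence $q_0|p_0-p_g|\le2\zeta$, and so

$$\frac1{18}\le C_1\frac g{\sqrt w}+\sqrt w\;2^{t+1}(n+1)^{2\ell}e^{-\delta n}.$$

With $\alpha=1/(36C_1)$, we obtain $t\ge\delta n-C\log n$. Since also $t\ge1$, it follows that $t\ge cn\ge cm$. ∎

**Lemma 4.** If $0\le w\le m$ and $1\le g\le m/2$, then

$$Z(m,w,g)\ge c\,m\min\{1,(w+g)/g^2\}.$$

*Proof.* We first show that $Z(m,0,1)\ge cm$. Put $w_0=\lceil\alpha^{-2}\rceil$. The claim is immediate for bounded $m$, so assume $m\ge w_0+2$. We solve the problem defining $Z(m-2,w_0,1)$ using a protocol for $Z(m,0,1)$.

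The nodes publicly assign the coordinates, independently and uniformly, to $H=10(w_0+1)^2$ blocks. Except with probability at most $1/20$, every block contains at most one coordinate in the closing cell. They exchange the marginal types of all blocks, using $O(\log m)$ bits.

Consider a block with table $V$ and closing entry $z\in\{0,1\}$. The array $V-z\sigma$ is supported on the path and has the marginals of $V$. An array supported on a tree is determined by its marginals, so both nodes know this array. Its entries are at most $m$. They can therefore append fixed sequences with table $T^{m,0}-(V-z\sigma)$, obtaining the table $T^{m,0}+z\sigma$.

The nodes now compute $z$, with the error reduced by repetition to $1/(10H)$. Adding the answers over the blocks recovers the original closing entry with probability at least $2/3$. Consequently,

$$c(m-2)\le Z(m-2,w_0,1)\le C\big(Z(m,0,1)+\log m\big),$$

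where the first inequality is Lemma 3. Together with $Z(m,0,1)\ge1$, this proves the claim.

Padding and repetition now give, for all $1\le g\le m$ and $w\ge0$,

$$Z(m,w,g)\ge Z(\lfloor m/g\rfloor,0,1)\ge cm/g.\tag{11}$$

Put $A=2/\alpha^2$. If $w<Ag$, then (11) proves the lemma. Otherwise, define

$$r=\lceil Ag^2/w\rceil\le g,\qquad g'=\lfloor g/r\rfloor,\qquad w'=\lfloor w/r\rfloor,\qquad m'=\lfloor m/r\rfloor.$$

We have $g'\ge1$ and $w/r\ge Ag^2/r^2\ge A(g')^2$. Thus $w'\ge w/(2r)\ge(g'/\alpha)^2$, and also $w'\le m'$. Lemma 3 and Fact 1 imply

$$Z(m,w,rg')\ge Z(m',w',g')\ge cm/r.$$

If $g''=g-rg'$ is positive, consider also the pair

$$T^{m,w}+rg'\sigma,\qquad T^{m,w}+g\sigma.$$

The path entries of the first table are at least $m/2$, and $g''<r$. By padding and (11), this pair also has complexity at least $cm/r$. The fourth part of Fact 1 therefore gives $Z(m,w,g)\ge cm/r$ in either case. Finally, $r\le1+Ag^2/w$ and $w\ge g$, which proves the lemma. ∎

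We now prove Lemma 2. Write $\kappa=\kappa(T,T')$, $U=T+T'$ and $\Delta=T'-T$. Since $R(T,T')\ge1$, we may assume $\kappa\ge64d^3$. In particular, the marginals agree.

Choose a spanning tree $\mathcal F$ of the complete bipartite graph with maximum total $U$-weight. Each cell $e\notin\mathcal F$ closes a cycle with the tree. Let $\sigma^e$ be its sign array, with $\sigma^e_e=1$. Let $m_e$ be the least $U$-weight on its tree path.

Deleting a lightest edge of this path from $\mathcal F$ defines a cut containing $e$. By maximality of the tree, every cell of this cut has weight at most $m_e$. Hence

$$U_e\le m_e,\qquad \lambda_U(e)\le d\,m_e.\tag{12}$$

If $\Delta_e\ne0$, then (1) and (12) give

$$|\Delta_e|\le\sqrt{\lambda_U(e)U_e/\kappa}\le m_e/(8d).\tag{13}$$

An array with zero marginals that is supported on a tree vanishes. Therefore

$$\Delta=\sum_{e\notin\mathcal F}\Delta_e\sigma^e.$$

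Add the nonzero terms of this sum to $T$ one at a time. We obtain a sequence of distinct integer arrays from $T$ to $T'$, with at most $d$ steps.

We check that these arrays are tables. An entry outside $\mathcal F$ always equals the corresponding entry of $T$ or $T'$. If a tree edge $h$ lies on the cycle of $e$, then $m_e\le U_h$. By (13), any partial sum changes the entry at $h$ by at most $U_h/8$. In particular, $T_h=(U_h-\Delta_h)/2\ge7U_h/16$. Every intermediate entry at $h$ is thus at least $U_h/4$.

Consider the step associated with $e$. Order its two tables so that the entry at $e$ increases, and put

$$g=|\Delta_e|,\qquad m=\lceil m_e/4\rceil,\qquad w=\min\{T_e,T'_e,m\}.$$

The first table dominates $T^{m,w}$ entrywise. Equation (13) gives $g\le m/2$. By (12), $\min\{T_e,T'_e\}\le2m$, so $w+g\ge U_e/4$. Padding, Lemma 4 and (12) show that this step has complexity at least

$$c\,m\min\{1,U_e/g^2\}\ge c\,\lambda_U(e)\min\{1,U_e/\Delta_e^2\}\ge c\kappa.$$

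The fourth part of Fact 1 completes the proof. ∎

## Appendix D: Proof of Proposition 1

The number of sets $S$ is constant. Each sketch, each $\hat N_S$, and the marginal type takes $O_\epsilon(\log n)$ bits. The syndromes and the returned positions take $O(s\log n)$ bits. This proves the cost bound.

Let $T$ be the true table, and let $N_S=T(\partial S)$. Each squared sketch has mean $N_S$ and variance at most $2N_S^2$. By Chebyshev's inequality, the first condition in (2) fails for $T$ with probability at most $M^{-2}$.

When that condition holds, $p_SN_S\le8M^2K$. Markov's inequality then bounds the probability of retaining more than $s$ crossing coordinates by $M^{-2}$. If at most $s$ are retained, decoding is correct.

Given the sketches, the number of retained coordinates in cell $e$ is binomial with parameters $T_e$ and $p_S$. So it violates the second condition in (2) with probability at most $M^{-2}$. A union bound shows that

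$$\mathbb P\{T\notin\mathcal C\}\le2^{|\mathcal X|+|\mathcal Y|}(d+2)M^{-2}\le\epsilon.$$

Finally, take distinct $V,V'\in\mathcal C$, and put $U=V+V'$. Let $e$ be any cell with $g=|V_e-V'_e|>0$, and let $S$ attain $\lambda_U(e)$. By (2),

$$\hat N_S\le U(\partial S)=\lambda_U(e),\qquad p_Sg\le M\sqrt{2p_S(1-p_S)U_e}.$$

The second inequality forces $p_S<1$. Hence $p_S\hat N_S=4M^2K$ and $\lambda_U(e)>4M^2K$. It also gives $U_e/g^2\ge p_S/(2M^2)$, so $\lambda_U(e)U_e/g^2\ge2K$. Since $e$ was arbitrary, $\kappa(V,V')>K$. ∎

## Appendix E: Proofs of Theorems 1 and 2

For Theorem 1, Lemma 2 and the third part of Fact 1 show that

$$\|\Pi_V-\Pi_{V'}\|_{\rm TV}>\epsilon\quad\Longrightarrow\quad\kappa(V,V')\le C(t+1)/\epsilon^2.$$

Take $K$ equal to this bound, with $C\ge1$. The decoder chooses any $\hat T\in\mathcal C$ and samples from $\Pi_{\hat T}$, which requires no communication. If $\mathcal C$ is empty, its output is arbitrary.

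With probability at least $1-\epsilon$, the true table $T$ lies in $\mathcal C$. In that case, Proposition 1 gives $\kappa(T,\hat T)>K$, and hence $\|\Pi_T-\Pi_{\hat T}\|_{\rm TV}\le\epsilon$. The total distance is at most $2\epsilon$.

For Theorem 2, a protocol for $f$ distinguishes every pair of tables with opposite values. The lower bound therefore follows from Lemma 2.

For the upper bound, run $\Gamma(K,1/3)$ with $K=\max\{1,\kappa(f)\}$. By Proposition 1, $\mathcal C$ cannot contain two tables with opposite values. Node $\mathsf N_X$ announces the value of any member of $\mathcal C$ in the domain of $f$, or an arbitrary value if there is none. The answer is correct whenever $T\in\mathcal C$. ∎

## Appendix F: Proofs of the Corollaries

*Corollary 1.* The four cells form a cycle. A minimum cut through $e$ consists of $e$ and the lightest other cell. Both factors in (1) are therefore minimized at a lightest cell, which gives the formula. ∎

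*Corollary 2.* An estimate within $\eta$ distinguishes tables whose values differ by more than $2\eta$. One more bit announces the result, so Lemma 2 gives the lower bound.

For the upper bound, run $\Gamma(\max\{1,K_\eta\},1/3)$. The values of $F$ on $\mathcal C$ lie in an interval of length at most $2\eta$. Output its midpoint. ∎

*Corollary 3.* First suppose that $P,Q$ are rational, and choose $N$ such that $NP,NQ$ are tables. Given an input with one of these tables, the nodes publicly sample $n$ coordinates with replacement. The sample has law $P^n$ or $Q^n$. Hence any test with errors at most $1/3$ has cost at least

$$R(NP,NQ)\ge c\,\kappa(NP,NQ).$$

For large $N$, we have $\kappa(NP,NQ)=\kappa_\infty$.

For general $P,Q$, fix $n$ and a test with errors at most $1/4$. Approximate $(P,Q)$ by rational pairs with equal marginals, the same zeros, and the same set of cells on which the two distributions agree. This is possible because the required equalities are rational linear constraints. The errors are eventually at most $1/3$, and $\kappa_\infty$ converges along the approximation. The lower bound follows.

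For achievability, take a minimizing cell $e$ and a minimum cut $S$ through it. Use only the first

$$n_0=\left\lceil\frac{32(P_e+Q_e)}{(P_e-Q_e)^2}\right\rceil$$

samples, and put $s=\lceil8n_0\lambda\rceil=O(\kappa_\infty)$. Under either hypothesis, at most $s$ samples cross the cut with probability at least $7/8$.

By Fact 2, node $\mathsf N_Y$ can then identify these samples from $O(s\log(2+1/\lambda))$ bits. It returns their positions and its symbols within the same bound. Node $\mathsf N_X$ compares the count in cell $e$ with $n_0(P_e+Q_e)/2$. By Chebyshev's inequality, this comparison errs with probability at most $1/8$. The total error is at most $1/4$. ∎
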